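\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sub}{\mathbb{S}}
\newcommand{\Lab}{\mathbf{Lab}}
\newcommand{\Desc}{\mathbf{Desc}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dn}{{\downarrow}}

\title{Arboreal categories as stacks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

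\begin{abstract}
We determine which Street fibrations over the category of trees are
path functors of arboreal categories, answering a question of Jakl and
Reggio. They are the fibrations that satisfy descent along the branches
of every tree and whose fibres over finite chains contain only
epimorphisms. We deduce that every arboreal category, concrete or not,
is a category of labelled trees. We also show that arboreal categories
are classified by towers of right-cancellative categories.
\end{abstract}

\section{Introduction}

\emph{Arboreal categories} are due to Abramsky and Reggio \cite{AR23}.
They axiomatize the categories of coalgebras for the game comonads of
finite model theory \cite{ADW17,AS21}. An arboreal category has a
factorization system, and an object is called a \emph{path} when its
subobjects form a finite chain. The paths inside an object $X$ form a
tree $\PP X$. One thinks of the nodes of $\PP X$ as the plays of a game,
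and back-and-forth equivalence is defined in terms of them, following
the open maps of Joyal, Nielsen and Winskel \cite{JNW96}. The functor
$\PP\colon\A\to\T$ to the category of trees is called the \emph{path
functor}.

The axioms have been used to prove homomorphism preservation theorems
\cite{AR24} and to bound the expressive power of games \cite{RR23}.
Jakl and Reggio \cite{JR26} observed that one of the original axioms,
connectedness of paths, fails for the modal comonads, and replaced it by
\emph{tree-connectedness}. They proved that the path functor is then a
Street fibration, and showed that it need not be topological. They left
open the problem of identifying the Street fibrations over $\T$ that
arise from arboreal categories. Their paper also reports work in
progress on representing \emph{concrete} arboreal categories by labelled
trees, so the idea of such a representation is not ours.

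In this paper we solve that problem, with no assumption of concreteness.
Write $\A_T$ for the fibre of a fibration over a tree $T$, and $\dn t$
for the chain of nodes below a node $t$. We prove
(Theorem~\ref{thm:main}) that a Street fibration $\A\to\T$ is the path
functor of an arboreal category if and only if
\begin{itemize}
\item in the fibre over a finite chain, every arrow is an epimorphism;
  and
\item for every tree $T$, restriction gives an equivalence from $\A_T$
  to the pseudo-limit of the categories $\A_{\dn t}$, $t\in T$.
\end{itemize}
The arboreal structure is then unique.

The axioms are listed in Section~\ref{sec:def}. In
Section~\ref{sec:lab} we construct a category of labelled trees from any
tower of right-cancellative categories, and prove that it is arboreal
(Theorem~\ref{thm:lab}). In Section~\ref{sec:paths} we go in the other
direction. The paths of an arboreal category form such a tower, and the
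category is recovered from it (Theorem~\ref{thm:rep}). The
characterization of the fibrations is obtained in
Section~\ref{sec:fib}.

Questions about an arboreal category thereby become questions about its
tower. Section~\ref{sec:structure} gives the resulting classification
(Corollary~\ref{cor:class}) and decides when the path functor is
faithful or topological, when binary products exist, and when the
pathwise embeddings form a presheaf category. In
Section~\ref{sec:compare} we compare the different forms of the
connectedness axiom.

\paragraph{Foundations}

Categories are locally small, and we use the axiom of choice for
classes. The poset of natural numbers is denoted by $\NN$. We assume the
basic facts on Grothendieck fibrations and descent \cite{Gir71}. A
Street fibration \cite{Str80} has cartesian lifts up to an isomorphism
in the base. It becomes a Grothendieck fibration after its domain is
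replaced by an equivalent category.

\section{Definition of arboreal categories}
\label{sec:def}

We give the axioms in Definition~\ref{def:arb} and comment on them
afterwards.

\begin{definition}
A \emph{tree} is a poset with a least element, the \emph{root}, in which
every set $\dn t=\{s\mid s\le t\}$ is a finite chain. The \emph{height}
of a node $t$ is $\hgt t=|\dn t|-1$. For $k\le\hgt t$, the node of
height $k$ below $t$ is written $t|k$. A \emph{morphism of trees} is a
monotone map that preserves heights. Trees and their morphisms form the
category $\T$. A \emph{subtree} is a non-empty downward closed subset.
We write $[n]$ for the chain $\{0<\dots<n\}$.
\end{definition}

The image of a morphism of trees is a subtree, and an injective morphism
is an isomorphism onto its image. There is exactly one morphism
$[m]\to[n]$ if $m\le n$, and none otherwise.

\begin{definition}
Let $\A$ be a category with an orthogonal factorization system. We call
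the arrows of the left class \emph{quotients} and those of the right
class \emph{embeddings}. The system is \emph{proper} if quotients are
epic and embeddings are monic. It is \emph{stable} if pullbacks of
quotients along embeddings exist and are quotients.

Suppose that it is proper. A \emph{subobject} of $X$ is an isomorphism
class of embeddings into $X$. We require the subobjects of $X$ to form a
set, and denote the resulting poset by $\Sub X$. An object $P$ is a
\emph{path} if $\Sub P$ is a finite chain, and then
$\hgt P=|\Sub P|-1$. We write $\PP X\subseteq\Sub X$ for the poset of
subobjects whose domains are paths.
\end{definition}

In a proper system, if $gf$ is an embedding then so is $f$, and if $gf$
is a quotient then so is $g$. An arrow that is both a quotient and an
embedding is invertible. We use these standard facts freely. If
$m\colon S\to X$ is an embedding, then $\Sub S$ is isomorphic to the set
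of subobjects below $m$. In particular, subobjects of paths are paths.

\begin{definition}
A \emph{tree diagram} is a functor $D\colon T\to\A$ from a tree that
sends nodes to paths and arrows to embeddings. It is \emph{graded} if
$\hgt D(t)=\hgt t$ for all $t$.
\end{definition}

\begin{definition}
\label{def:arb}
A \emph{pre-arboreal category} is a category $\A$ with a stable proper
factorization system that satisfies the following axioms.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*]
\item\label{A1} Every object has a least subobject.
\item\label{A2} If $f\colon P\to Q$ and $g\colon Q\to R$ are arrows
  between paths and $gf$ is a quotient, then $f$ is a quotient.
\item\label{A3} Every object $X$ is the colimit of the diagram, indexed
  by $\PP X$, of its path subobjects.
\end{enumerate}
It is an \emph{arboreal category} if it also satisfies the following.
\begin{enumerate}[resume*]
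\item\label{A4} Every tree diagram $D\colon T\to\A$ has a colimit
  $(c_t\colon D(t)\to X)_{t\in T}$. For every arrow $f$ from a path to
  $X$, there is a least $t$ such that $f$ factors through $c_t$.
\end{enumerate}
\end{definition}

Axioms \ref{A2} and \ref{A3} are the 2-out-of-3 property and path
generation of \cite{AR23}. Axiom \ref{A4} is tree-connectedness, in our
wording. Proposition~\ref{prop:wording} shows that the results do not
depend on this wording. Axiom \ref{A1} makes $\PP X$ a tree rather than
a forest. It holds whenever there is an initial object $0$, since the
image of $0\to X$ is then the least subobject of $X$.

One may also ask for an initial object, or for well-poweredness with
respect to all monomorphisms. These are properties of the bare category
$\A$, so they can be added to both sides of Theorem~\ref{thm:main}. See
also Corollary~\ref{cor:initial}.

Taking images makes $\PP$ a functor $\A\to\T$. This is proved in
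\cite{AR23}, and we recall the argument in Lemma~\ref{lem:functor}.

\begin{definition}
A functor $p\colon\A\to\T$ is \emph{(pre-)arboreal} if $\A$ has a
factorization system that makes it a (pre-)arboreal category with
$\PP\cong p$.
\end{definition}

This property is invariant under replacing $\A$ by an equivalent
category. The problem is to find the Street fibrations that are
arboreal.

\section{Labelled trees}
\label{sec:lab}

We construct arboreal categories from towers (Theorem~\ref{thm:lab}). It
is convenient to present a tower $\cP_0\leftarrow\cP_1\leftarrow\cdots$
of categories as a fibration over $\NN$.

\begin{definition}
A \emph{path system} is a Grothendieck fibration
$\hgt\colon\cP\to\NN$ in which every fibre $\cP_n$ is
\emph{right-cancellative}, that is, every arrow of $\cP_n$ is an
epimorphism in $\cP_n$.
\end{definition}

\begin{construction}
Let $\hgt\colon\cP\to\NN$ be any Grothendieck fibration. A
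\emph{labelled tree} $X$ consists of a tree $T_X$ and a functor
$T_X\to\cP$, $t\mapsto X_t$, such that $\hgt X_t=\hgt t$ and every arrow
$X_s\to X_t$ is cartesian. A morphism $f\colon X\to Y$ consists of a
morphism of trees $\bar f\colon T_X\to T_Y$ and a natural family of
arrows $f_t\colon X_t\to Y_{\bar ft}$, its \emph{components}. Note that
$f_t$ lies in the fibre $\cP_{\hgt t}$. We obtain a category $\Lab(\cP)$
and a functor
\[
  \pi\colon\Lab(\cP)\to\T,\qquad X\mapsto T_X.
\]
For a subtree $S\subseteq T_X$, we write $X|S$ for the restriction of
$X$ to $S$.
\end{construction}

\begin{lemma}
\label{lem:pi}
The functor $\pi$ is a Grothendieck fibration. An arrow is cartesian if
and only if all its components are invertible. An arrow $f\colon Z\to X$
factors through $X|S\to X$ if and only if $\bar f$ takes values in $S$,
and the factorization is unique.
\end{lemma}
\begin{proof}
For $u\colon S\to T_Y$, label each $s\in S$ by $Y_{us}$. The resulting
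labelled tree $u^*Y$ has an arrow to $Y$ over $u$ with identity
components. An arrow $Z\to Y$ over $uw$ consists of the same components
as an arrow $Z\to u^*Y$ over $w$, so $u^*Y\to Y$ is cartesian. Every
other cartesian arrow over $u$ differs from it by a vertical
isomorphism. The last claim is the case where $u$ is an inclusion.
\end{proof}

\begin{lemma}
\label{lem:hom}
Let $R$ be a labelled finite chain whose top node has height $n$ and
label $R_\top$. For every labelled tree $Y$,
\[
  \Lab(\cP)(R,Y)\;\cong\;\coprod_{y\in T_Y,\ \hgt y=n}\cP_n(R_\top,Y_y).
\]
Moreover, $R\mapsto R_\top$ is an equivalence over $\NN$ from the full
subcategory of labelled finite chains to $\cP$.
\end{lemma}
\begin{proof}
A morphism of trees from $T_R$ is given by the image $y$ of the top
node. Since each $Y_{y|k}\to Y_y$ is cartesian, an arrow $R_\top\to Y_y$
extends uniquely to a natural family of components. This proves the
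formula.

If $Y$ is also a chain, of height at least $n$, then arrows
$R_\top\to Y_y$ correspond to arrows $R_\top\to Y_\top$, again by
cartesianness. If $Y$ is a shorter chain, there are no arrows of either
kind. So the functor is fully faithful. For $P\in\cP_n$, cartesian lifts
of the arrows $k\le n$ at $P$ form a labelled chain with top label $P$.
\end{proof}

For the rest of this section, $\cP$ is a path system.

\begin{construction}
An arrow $f$ in $\Lab(\cP)$ is a \emph{quotient} if $\bar f$ is
surjective. It is an \emph{embedding} if $\bar f$ is injective and all
the components of $f$ are invertible.
\end{construction}

By Lemma~\ref{lem:pi}, the embeddings into $X$ are, up to isomorphism,
the inclusions $X|S\to X$ of subtrees.

\begin{lemma}
\label{lem:fs}
The quotients and embeddings form a stable proper factorization system
on $\Lab(\cP)$.
\end{lemma}
\begin{proof}
Both classes are closed under composition with isomorphisms. An arrow
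$f\colon X\to Y$ factors as $X\to Y|S\to Y$, where $S$ is the image of
$\bar f$. Embeddings are monic by Lemma~\ref{lem:pi}.

Consider a square $bq=ma$ with $q$ a quotient and $m$ the inclusion
$Y|S\to Y$. As $\bar q$ is surjective, $\bar b$ takes values in $S$.
Hence $b=md$ for a unique $d$, and $dq=a$ because $m$ is monic. This
proves orthogonality.

Let $q$ be a quotient and suppose that $fq=gq$. Then $\bar f=\bar g$,
and $f_{\bar qt}\,q_t=g_{\bar qt}\,q_t$ for all $t$. The fibres of $\cP$
are right-cancellative and $\bar q$ is surjective, so $f=g$. Thus
quotients are epic.

Finally, let $q\colon X\to Y$ be a quotient and let $S\subseteq T_Y$ be
a subtree. By Lemma~\ref{lem:pi}, the pullback of $q$ along $Y|S\to Y$
is $X|\bar q^{-1}S\to Y|S$, which is a quotient.
\end{proof}

\begin{lemma}
\label{lem:prearb}
The category $\Lab(\cP)$ is pre-arboreal. Its paths are the labelled
finite chains, and $\PP\cong\pi$.
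\end{lemma}
\begin{proof}
The poset $\Sub X$ is the poset of subtrees of $T_X$. The root gives its
least element, so \ref{A1} holds. The poset is a finite chain exactly
when $T_X$ is a finite chain. Hence the path subobjects of $X$ are the
$X|\dn t$, which gives $\PP X\cong T_X$. The image of $X|\dn t$ under
$f\colon X\to Y$ is $Y|\dn\bar ft$, so this isomorphism is natural.

Arrows between paths do not decrease height, and such an arrow is a
quotient exactly when it preserves height. This gives \ref{A2}.

By Lemma~\ref{lem:hom}, a family of arrows $X|\dn t\to Y$ consists of
nodes $y_t$ with $\hgt y_t=\hgt t$ and arrows $X_t\to Y_{y_t}$. It is a
cocone if and only if $t\mapsto y_t$ is monotone and these arrows are
natural in $t$. Such data are precisely an arrow $X\to Y$, which proves
\ref{A3}.
\end{proof}

\begin{lemma}
\label{lem:treecolim}
The category $\Lab(\cP)$ satisfies \ref{A4}. Moreover, the coprojections
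into the colimit of a tree diagram are embeddings.
\end{lemma}
\begin{proof}
Let $D\colon T\to\Lab(\cP)$ be a tree diagram. Put $n_t=\hgt D(t)$, and
identify the tree of $D(t)$ with $[n_t]$. Consider the poset
\[
  E=\{(t,k)\mid t\in T,\ 0\le k\le n_t\}\subseteq T\times\NN.
\]
The labels define a functor $G\colon E\to\cP$ with $G(t,k)=D(t)_k$. It
inverts the arrows $(s,k)\le(t,k)$, because $D(s)\to D(t)$ is an
embedding. It therefore sends every arrow to a cartesian arrow.

For $(t,k)\in E$, let $t^k$ be the least $s\le t$ with $n_s\ge k$. Put
$r(t,k)=(t^k,k)$, and let $S\subseteq E$ be the image of $r$. Then $r$
is a monotone retraction onto $S$, we have $r(e)\le e$, and $G$ inverts
each arrow $r(e)\le e$. The elements of $S$ below $(t,k)\in S$ are the
pairs $(t^j,j)$ with $j\le k$. So $S$ is a tree in which $(t,k)$ has
height $k$. Let $X$ be the labelled tree given by the restriction of $G$
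to $S$.

A cocone from $D$ to $Y$ is the same as a monotone map
$g\colon E\to T_Y$ with $\hgt g(t,k)=k$, together with a natural family
of arrows $G(e)\to Y_{g(e)}$. For such a map we have $gr=g$, since
$g(r(e))\le g(e)$ and these nodes have the same height. As $G$ inverts
$r(e)\le e$, restriction to $S$ is a bijection from these cocones to the
arrows $X\to Y$. Hence $X$ is the colimit of $D$. The coprojection $c_t$
sends $k$ to $(t^k,k)$ and has invertible components, so it is an
embedding.

Let $f$ be an arrow from a path to $X$, and let $(s,k)\in S$ be the
image of the top node. By Lemma~\ref{lem:pi}, $f$ factors through $c_t$
if and only if $k\le n_t$ and $t^k=s$. Since $s^k=s$, this holds if and
only if $s\le t$. Thus $s$ is the required least node.
\end{proof}

\begin{theorem}
\label{thm:lab}
For every path system $\cP$, the category $\Lab(\cP)$ is arboreal, and
its path functor is isomorphic to $\pi$.
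\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:prearb} and \ref{lem:treecolim}.
\end{proof}

\begin{lemma}
\label{lem:sub}
Let $\mathcal B\subseteq\Lab(\cP)$ be a full subcategory that contains
the domain of every embedding into one of its objects. Then $\mathcal B$
is pre-arboreal, and its path functor is isomorphic to the restriction
of $\pi$.
\end{lemma}
\begin{proof}
The images and pullbacks in the proof of Lemma~\ref{lem:fs} are
subobjects of the given objects, so the factorization system restricts
to $\mathcal B$. The posets $\Sub X$ are unchanged, and the colimit
cocones in \ref{A3} lie in $\mathcal B$.
\end{proof}

\section{Paths in a pre-arboreal category}
\label{sec:paths}

Throughout this section, $\A$ is a pre-arboreal category. We show that
its paths form a path system, that $\A$ embeds fully faithfully in the
corresponding category of labelled trees, and that this embedding is an
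equivalence exactly when \ref{A4} holds (Theorem~\ref{thm:rep}).

\subsection{The system of paths}

The first two lemmas are known \cite{AR23}. We include their proofs to
make clear that no connectedness axiom is involved.

\begin{lemma}
\label{lem:height}
Let $q\colon P\to Q$ be a quotient whose domain is a path. Then $Q$ is a
path and $\hgt Q=\hgt P$.
\end{lemma}
\begin{proof}
Let $q_!\colon\Sub P\to\Sub Q$ be the direct image. By stability, every
subobject of $Q$ is the image of its pullback along $q$. So $q_!$ is a
monotone surjection, and $\Sub Q$ is a finite chain.

Suppose that subobjects $P'\le P''$ of $P$ have the same image $R$. Then
$P'\to P''\to R$ is a quotient. By \ref{A2}, the embedding $P'\to P''$
is a quotient, hence invertible. Since $\Sub P$ is a chain, $q_!$ is
injective.
\end{proof}

\begin{lemma}
\label{lem:functor}
Each $\PP X$ is a tree, in which the height of a subobject is the height
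of its domain. Direct images make $\PP$ a functor $\A\to\T$.
\end{lemma}
\begin{proof}
The set $\PP X$ is downward closed in $\Sub X$. It contains the least
subobject given by \ref{A1}, whose domain is a path of height $0$. The
elements below a path subobject $P$ form the chain $\Sub P$. Direct
images are monotone and functorial. By Lemma~\ref{lem:height} they send
path subobjects to path subobjects of the same height.
\end{proof}

\begin{lemma}
\label{lem:system}
Let $\cP(\A)\subseteq\A$ be the full subcategory of paths. Then
$\hgt\colon\cP(\A)\to\NN$ is a path system. Its vertical arrows are the
quotients and its cartesian arrows are the embeddings.
\end{lemma}
\begin{proof}
The image of an arrow $f\colon P\to R$ between paths has height
$\hgt P$. Hence $\hgt P\le\hgt R$, with equality exactly when $f$ is a
quotient. Since quotients are epic, the fibres are right-cancellative.

Let $m\colon Q\to R$ be an embedding and suppose that
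$\hgt P\le\hgt Q$. Then the image of $f$ lies below $m$ in the chain
$\Sub R$. So $f$ factors through $m$, and it does so uniquely. Thus
embeddings are cartesian. The path $R$ has a subobject of each height
$k\le\hgt R$, so cartesian lifts exist. By uniqueness of cartesian
lifts, every cartesian arrow is an embedding.
\end{proof}

\subsection{The representation theorem}

\begin{construction}
\label{cst:N}
For $X\in\A$ and $t\in\PP X$, choose an embedding $m_t\colon X_t\to X$
that represents $t$. For $s\le t$, the unique arrow $X_s\to X_t$ over
$X$ is an embedding. We obtain a labelled tree $NX$ with underlying tree
$\PP X$. For $f\colon X\to Y$, the factorization of $fm_t$ has the form
\[
  f\,m_t=m_{\PP f(t)}\,f_t
\]
for a unique arrow $f_t$. The $f_t$ are natural in $t$ and compatible
with composition, because embeddings are monic. This defines a functor
\[
  N\colon\A\to\Lab(\cP(\A))\qquad\text{with}\qquad\pi N=\PP.
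\]
\end{construction}

\begin{proposition}
\label{prop:ff}
The functor $N$ is fully faithful.
\end{proposition}
\begin{proof}
Let $g\colon NX\to NY$ be a morphism of labelled trees. The arrows
$m_{\bar gt}\,g_t\colon X_t\to Y$ form a cocone. By \ref{A3}, there is a
unique $f\colon X\to Y$ with $fm_t=m_{\bar gt}\,g_t$ for all $t$. Each
$g_t$ preserves height, so it is a quotient. These equations therefore
give the factorizations of the arrows $fm_t$, and they hold if and only
if $Nf=g$.
\end{proof}

\begin{proposition}
\label{prop:reflect}
An arrow $f$ of $\A$ is an embedding, or a quotient, if and only if $Nf$
is one. In particular, $f$ is a quotient if and only if $\PP f$ is
surjective.
\end{proposition}
\begin{proof}
If $f$ is an embedding, then $\PP f$ is injective. Each $fm_t$ is an
embedding, so each $f_t$ is invertible.

Let $f\colon X\to Y$ be a quotient, and suppose that some $y\in\PP Y$ is
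not in the image of $\PP f$. Then $y$ is not the root, so $Y_y$ has a
largest proper subobject $e$. Pull $f$ back along $m_y$ to obtain a
quotient $f'\colon X'\to Y_y$, where $X'$ is a subobject of $X$. No path
subobject of $X'$ maps onto $Y_y$, so each of them maps into $e$. Since
$e$ is monic, these factorizations form a cocone, and \ref{A3} shows
that $f'$ factors through $e$. Then $e$ is a quotient, which is
impossible. Hence $\PP f$ is surjective.

For the converses, write $f=mq$ with $q$ a quotient and $m$ an
embedding. If $Nf$ is a quotient, then $Nm$ is both a quotient and an
embedding. So $m$ is invertible by Proposition~\ref{prop:ff}. In the
same way, if $Nf$ is an embedding, then $q$ is invertible.
\end{proof}

A labelled tree over $\cP(\A)$ is the same thing as a graded tree
diagram in $\A$. The next lemma tells us when its colimit realizes it.

\begin{lemma}
\label{lem:realize}
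Let $D\colon T\to\A$ be a graded tree diagram with a colimit
$(c_t\colon D(t)\to X)_t$. Suppose that every arrow from a path to $X$
factors through some $c_t$. Let $u(t)\in\PP X$ be the image of $c_t$.
\begin{enumerate}
\item The map $u\colon T\to\PP X$ is a morphism of trees. For every
  $x\in\PP X$ there is a node $s$ such that $u(s)=x$ and $c_s$ is an
  embedding.
\item If $u$ is injective, then $NX\cong D$ in $\Lab(\cP(\A))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $u$ is monotone because the $c_t$ form a cocone. It preserves
heights by Lemma~\ref{lem:height}. Given $x$, write $m_x=c_tg$. Then $g$
is an embedding into $D(t)$ whose domain has height $\hgt x$. The path
$D(t)$ has only one subobject of that height, namely $D(s)\to D(t)$ with
$s=t|\hgt x$. So $m_x$ and $c_s$ differ by an isomorphism, which proves
the first claim.

If $u$ is injective, then by the first claim it is an isomorphism and
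every $c_t$ is an embedding that represents $u(t)$. The resulting
isomorphisms $D(t)\cong X_{u(t)}$ over $X$ are natural in $t$.
\end{proof}

\begin{theorem}
\label{thm:rep}
A pre-arboreal category $\A$ is arboreal if and only if the functor
$N\colon\A\to\Lab(\cP(\A))$ is an equivalence.
\end{theorem}
\begin{proof}
If $N$ is an equivalence, then it identifies the factorization systems
by Proposition~\ref{prop:reflect}. So \ref{A4} follows from
Theorem~\ref{thm:lab}.

Conversely, assume \ref{A4} and let $D\colon T\to\A$ be a graded tree
diagram. By Proposition~\ref{prop:ff} and Lemma~\ref{lem:realize}, it
suffices to prove that $u$ is injective. Let $x\in\PP X$, and choose $s$
such that $c_s$ is an embedding with $u(s)=x$. Suppose that $u(t)=x$.
Then $c_t$ factors through $c_s$, and $\hgt t=\hgt s$.

Let $r$ be the least node such that $c_t$ factors through $c_r$. Then
$r\le t$ and $r\le s$. We also have $u(t)\le u(r)$, so
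$\hgt t\le\hgt r$. It follows that $t=r=s$.
\end{proof}

\section{Arboreal fibrations}
\label{sec:fib}

We now prove the main result (Theorem~\ref{thm:main}). Replacing $\A$ by
an equivalent category, we may assume that the given Street fibration
$p\colon\A\to\T$ is a Grothendieck fibration. The fibres below are
understood after this replacement.

\begin{construction}
For a tree $T$, let $\Desc(T)$ be the following category. An object is a
functor $T\to\A$ that lies over $t\mapsto\dn t$ and sends all arrows to
cartesian arrows. A morphism is a natural transformation with vertical
components. This is the pseudo-limit of the fibres $\A_{\dn t}$ along
the reindexing functors.

For $X\in\A_T$ and $t\in T$, choose a cartesian arrow
$X\langle t\rangle\to X$ over the inclusion $\dn t\subseteq T$. The
assignment $X\mapsto(t\mapsto X\langle t\rangle)$ is a functor
\[
  \rho_T\colon\A_T\to\Desc(T).
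\]
\end{construction}

\begin{definition}
We consider the following conditions on $p$.
\begin{enumerate}[label=\textbf{S\arabic*.},ref=S\arabic*]
\item\label{S1} The fibre $\A_{[n]}$ is right-cancellative for every
  $n$.
\item\label{S2} The functor $\rho_T$ is fully faithful for every $T$.
\item\label{S3} The functor $\rho_T$ is essentially surjective for every
  $T$.
\end{enumerate}
\end{definition}

The chains $\dn t$ cover $T$ and are closed under binary intersections.
Conditions \ref{S2} and \ref{S3} are the usual descent conditions for
this cover, for arrows and for objects respectively. We impose no
condition for the empty cover of $[0]$. Thus the fibre over $[0]$ may be
non-trivial, as it is for pointed Kripke structures.

\begin{construction}
Let $\cP(p)\subseteq\A$ be the full subcategory of objects $P$ such that
$pP$ is a finite chain, and let $\hgt P$ be the height of the top node
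of that chain. There is at most one morphism between two finite chains.
Hence $\hgt\colon\cP(p)\to\NN$ is a fibration, its cartesian arrows are
the $p$-cartesian ones, and its fibre over $n$ is equivalent to
$\A_{[n]}$. So $\cP(p)$ is a path system if and only if \ref{S1} holds.

For $X\in\A$, let $KX$ be the tree $pX$ labelled by the objects
$X\langle t\rangle$. An arrow $f\colon X\to Y$ induces unique arrows
$X\langle t\rangle\to Y\langle pf(t)\rangle$ that commute with $f$ and
the chosen cartesian arrows. We obtain a functor
\[
  K\colon\A\to\Lab(\cP(p))\qquad\text{with}\qquad\pi K=p.
\]
\end{construction}

\begin{lemma}
\label{lem:K}
The functor $K$ preserves cartesian arrows. It is fully faithful if and
only if \ref{S2} holds. It is an equivalence if and only if \ref{S2} and
\ref{S3} hold.
\end{lemma}
\begin{proof}
If $f$ is cartesian, then $X\langle t\rangle\to Y\langle pf(t)\rangle$
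is cartesian and lies over the isomorphism $\dn t\to\dn\,pf(t)$. It is
therefore invertible, and $Kf$ is cartesian by Lemma~\ref{lem:pi}.

The category $\Desc(T)$ is a full subcategory of the fibre of $\pi$ over
$T$. The inclusion is an equivalence: the label at $t$ lies over a chain
that is uniquely isomorphic to $\dn t$, and we can reindex it along this
isomorphism. The restriction of $K$ to the fibre over $T$ is $\rho_T$
followed by this inclusion. Finally, a functor between fibrations that
preserves cartesian arrows is fully faithful, or an equivalence, if and
only if it is so on every fibre.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $p\colon\A\to\T$ be a Street fibration.
\begin{enumerate}
\item $p$ is arboreal if and only if it satisfies \ref{S1}, \ref{S2} and
  \ref{S3}.
\item $p$ is pre-arboreal if and only if it satisfies \ref{S1} and
  \ref{S2}.
\end{enumerate}
In both cases the factorization system is unique. Its quotients are the
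arrows that $p$ sends to surjections.
\end{theorem}
\begin{proof}
Assume \ref{S1} and \ref{S2}. Then $\cP(p)$ is a path system and $K$ is
fully faithful. Since $p$ is a fibration and $K$ preserves cartesian
arrows, the essential image of $K$ contains the domain of every
cartesian arrow into one of its objects. This applies in particular to
embeddings, so $p$ is pre-arboreal by Lemma~\ref{lem:sub}. If \ref{S3}
holds as well, then $K$ is an equivalence, and $p$ is arboreal by
Theorem~\ref{thm:lab}.

Conversely, suppose that $\A$ is pre-arboreal, and identify $pX$ with
$\PP X$ by a natural isomorphism. If $X$ is a path, then $\PP X$ is a
finite chain. If $\PP X$ is a finite chain, then by \ref{A3} the object
$X$ is isomorphic to its largest path subobject. Hence
$\cP(p)=\cP(\A)$, with the same heights, and \ref{S1} follows from
Lemma~\ref{lem:system}.

For $t\in\PP X$, the arrow $Nm_t$ is an embedding and hence
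$\pi$-cartesian. As $N$ is fully faithful and $\pi N=\PP$, the arrow
$m_t$ is $p$-cartesian. It lies over an injection with image $\dn t$, so
it is isomorphic over $X$ to $X\langle t\rangle\to X$. These
isomorphisms give $K\cong N$. Now Proposition~\ref{prop:ff} and
Lemma~\ref{lem:K} yield \ref{S2}. If $\A$ is arboreal, then
Theorem~\ref{thm:rep} and Lemma~\ref{lem:K} yield \ref{S3}.

The quotients are as stated by Proposition~\ref{prop:reflect}, and they
determine the embeddings by orthogonality.
\end{proof}

\begin{example}
The three conditions are independent.
\begin{enumerate}
\item The projection $\T\times\mathbf{Set}\to\T$ satisfies \ref{S2} and
  \ref{S3}, because every tree has a least element. It fails \ref{S1}.
\item Let $\A_T$ be the set of reflexive relations on the nodes of $T$
  of height $1$, viewed as a discrete category, with reindexing by
  inverse image. The fibres over chains are singletons, so \ref{S1} and
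  \ref{S3} hold. Condition \ref{S2} fails when $T$ has two nodes of
  height $1$.
\item Consider trees without nodes of height $2$ in which the non-root
  nodes are either all red or all blue, with colour-preserving
  morphisms. The forgetful functor satisfies \ref{S1} and \ref{S2}. It
  fails \ref{S3}, because a red branch and a blue branch cannot be
  glued.
\end{enumerate}
\end{example}

\section{The structure of arboreal categories}
\label{sec:structure}

We read off properties of an arboreal category from its path system. By
Theorem~\ref{thm:rep}, we may assume that the category is $\Lab(\cP)$.

\subsection{Classification}

\begin{corollary}
\label{cor:class}
Every path system is equivalent over $\NN$ to $\cP(\A)$ for some
arboreal category $\A$. Two arboreal categories are equivalent, by a
functor that preserves quotients and embeddings, if and only if their
path systems are equivalent over $\NN$.
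\end{corollary}
\begin{proof}
We have $\cP(\Lab(\cP))\simeq\cP$ by Lemma~\ref{lem:hom}. An equivalence
that preserves both classes identifies the factorization systems, and
hence the paths and their heights. Conversely, an equivalence of path
systems induces an equivalence between the categories of labelled trees,
which preserves both classes. Then apply Theorem~\ref{thm:rep} and
Proposition~\ref{prop:reflect}.
\end{proof}

\begin{corollary}
\label{cor:initial}
An arboreal fibration $\A\to\T$ has an initial object in $\A$ if and
only if it has one in the fibre over $[0]$.
\end{corollary}
\begin{proof}
The least subobject of an initial object is a split epimorphism, hence
invertible. So an initial object is a path of height $0$. By
Lemma~\ref{lem:hom}, a path of height $0$ is initial in $\Lab(\cP)$
exactly when its label is initial in $\cP_0$.
\end{proof}

In the rest of this section, $\cP$ is essentially small.

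\subsection{Faithful and topological path functors}

A tower of posets $L_0\xleftarrow{r}L_1\xleftarrow{r}\cdots$ defines a
path system. A labelled tree is then a tree with labels
$\lambda(t)\in L_{\hgt t}$ such that $r\lambda(t)$ is the label of the
parent of $t$. A morphism is a morphism of trees $f$ with
$\lambda(t)\le\lambda'(ft)$ for all $t$.

\begin{example}
Fix a relational signature with positive arities. Let $L_n$ be the set
of structures on $\{1,\dots,n\}$, ordered by inclusion of relations, and
let $r$ delete the last element. After the root is removed, the labelled
trees are the forest-ordered structures in which related elements are
comparable. This is the arboreal category of the
Ehrenfeucht--Fra\"iss\'e game \cite{AS21}, with no bound on the number
of rounds.
\end{example}

Recall that a faithful functor is \emph{topological} if every structured
source has an initial lift \cite{AHS90}.

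\begin{proposition}
The path functor of $\Lab(\cP)$ is faithful if and only if $\cP$ is
equivalent to the path system of a tower of posets. In that case it is
topological if and only if every $L_n$ is a complete lattice and every
$r$ preserves all meets.
\end{proposition}
\begin{proof}
If every $\cP_n$ is a preorder, then a morphism is determined by its
underlying morphism of trees. The converse follows from
Lemma~\ref{lem:hom}. A fibration over $\NN$ with preordered fibres is
equivalent to the one given by the tower of their poset reflections.

Suppose that meets exist and are preserved by $r$. Given a family
$f_i\colon T\to T_{Y_i}$, the labelling
$\lambda(t)=\bigwedge_i\lambda_i(f_it)$ is its initial lift.

Conversely, let $(a_i)$ be a family in $L_n$. Each $a_i$ determines a
labelling of $[n]$. Let $a$ be the top label of the initial lift of the
identity maps of $[n]$ into these labelled chains. Testing initiality on
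chains of height $n$ gives $a=\bigwedge_ia_i$. If $n\ge1$, testing it on
chains of height $n-1$ gives $ra=\bigwedge_ira_i$.
\end{proof}

For an arboreal category whose path functor is not faithful, take
$\cP_0$ terminal, $\cP_1$ a non-trivial group, and $\cP_n$ empty for
$n\ge2$.

\subsection{Products}

Binary products are assumed in \cite{AR23} when back-and-forth
equivalence is compared with bisimilarity. We give a criterion for their
existence.

\begin{definition}
Let $P,Q\in\cP_n$. A span $P\leftarrow R\to Q$ in $\cP_n$ is
\emph{maximal} if it is terminal in its connected component of the
category of such spans.
\end{definition}

\begin{proposition}
The category $\Lab(\cP)$ has binary products if and only if the
following hold.
\begin{enumerate}
\item Every span in every $\cP_n$ has a morphism to a maximal span.
\item The reindexing functors $\cP_n\to\cP_k$ preserve maximal spans.
\item The category $\cP_0$ has binary products.
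\end{enumerate}
\end{proposition}
\begin{proof}
Let $X$ and $Y$ be labellings of $[n]$ that have a product $Z$. For
$k\le n$ and $R\in\cP_k$, Lemma~\ref{lem:hom} gives
\[
  \coprod_{\hgt z=k}\cP_k(R,Z_z)\cong\cP_k(R,X_k)\times\cP_k(R,Y_k).
\]
So every span between $X_k$ and $Y_k$ has exactly one morphism to
exactly one of the spans with apex $Z_z$. These are therefore the
maximal spans, one for each component. This gives the first condition.
The second holds because $Z_{z|k}\to Z_z$ is cartesian, and the third
because $Z$ has one root.

Conversely, assume the three conditions and let $X$ and $Y$ be labelled
trees. Define the nodes of $Z$ to be the triples $(x,y,\sigma)$, where
$x\in T_X$ and $y\in T_Y$ have the same height and $\sigma$ is an
isomorphism class of maximal spans between $X_x$ and $Y_y$. The second
condition lets us define the ancestors of a node by reindexing. The
third gives a unique root.

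Label each node by the apex of a chosen representative of $\sigma$. For
$z'\le z$ there is exactly one arrow $Z_{z'}\to Z_z$ that commutes with
the legs, and it is cartesian, because the reindexed span is maximal. So
$Z$ is a labelled tree, and the legs define projections to $X$ and $Y$.
By the first condition and Lemma~\ref{lem:hom}, $Z$ has the universal
property of the product with respect to paths. By \ref{A3}, it has this
property with respect to all objects.
\end{proof}

\subsection{The tree of all paths}

A \emph{pathwise embedding} is an arrow whose composite with every
embedding from a path is an embedding. In $\Lab(\cP)$ these are the
arrows with invertible components. We write $\A^{\mathrm{pe}}$ for the
category of objects of $\A$ and pathwise embeddings. The next result
says when the paths themselves assemble into a terminal object, from
which a presheaf description follows. The same pattern occurs for
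opetopic sets \cite{Uem25}.

\begin{proposition}
Let $\A=\Lab(\cP)$ be non-empty. The following are equivalent.
\begin{enumerate}
\item $\A^{\mathrm{pe}}$ has a terminal object.
\item No path has a non-trivial automorphism, and all paths of height
  $0$ are isomorphic.
\item $\A^{\mathrm{pe}}$ is equivalent to a presheaf category.
\end{enumerate}
In that case the tree of the terminal object is the poset $U$ of
isomorphism classes of paths, ordered by embeddability.
\end{proposition}
\begin{proof}
Let $Z$ be terminal in $\A^{\mathrm{pe}}$, and let $P$ be a path. The
unique pathwise embedding $m\colon P\to Z$ is an embedding. Any
automorphism $\sigma$ of $P$ satisfies $m\sigma=m$, so $\sigma$ is the
identity. If $P$ has height $0$, then $m$ is the least subobject of $Z$.
Thus (1) implies (2).

Assume (2). Two embeddings between the same paths represent the same
subobject, so they are equal. Hence $U$ is a tree, and it is equivalent
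to the category of cartesian arrows of $\cP$. An object of
$\A^{\mathrm{pe}}$ is a height-preserving functor from a tree to that
category. An arrow is a morphism of trees together with a natural
isomorphism. Therefore $\A^{\mathrm{pe}}\simeq\T/U$.

A tree over $U$ is determined by its fibres over the non-root nodes of
$U$ and the parent maps between these fibres. So $\T/U$ is equivalent to
the category of presheaves on $U$ without its root. This proves (3) and
the last claim. Clearly (3) implies (1).
\end{proof}

\section{Comparison of the connectedness axioms}
\label{sec:compare}

We show that \ref{A4} is insensitive to the way it is phrased, and then
relate it to the original definition in \cite{AR23}.

\subsection{Forms of tree-connectedness}

The weakest form of tree-connectedness asks only that an arrow from a
path factor through some coprojection. The strongest form asks that paths
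see colimits of tree diagrams as colimits of sets. The two agree once
the path functor is a Street fibration, as it is in \cite{JR26}.

\begin{proposition}
\label{prop:wording}
For a pre-arboreal category $\A$, the following are equivalent.
\begin{enumerate}
\item Tree diagrams have colimits, and $\A(P,-)$ preserves them for
  every path $P$.
\item Axiom \ref{A4} holds.
\item The functor $\PP$ is a Street fibration, graded tree diagrams have
  colimits, and every arrow from a path to such a colimit factors
  through a coprojection.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1), and let $f\colon P\to X$ be an arrow from a path to the
colimit of a tree diagram $D$. The transition maps of $\A(P,D(-))$ are
injective. So the factorizations of $f$ through the coprojections form a
connected, upward closed subset of the indexing tree, with at most one
factorization at each node. To see the last point, note that a colimit
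of injections over a tree has injective coprojections. A non-empty
connected subset of a tree has a least element. This gives (2).

Assume (2). By Theorem~\ref{thm:rep} and Lemma~\ref{lem:treecolim}, the
coprojections are monic. So all the factorizations of $f$ are induced by
the one at the least node, which gives (1). Theorem~\ref{thm:rep} and
Lemma~\ref{lem:pi} give (3).

Assume (3), and let $D\colon T\to\A$ be a graded tree diagram with
colimit $X$. By Theorem~\ref{thm:rep}, it suffices to prove that the map
$u\colon T\to\PP X$ of Lemma~\ref{lem:realize} is injective. Choose a
cartesian arrow $k\colon Y\to X$ and an isomorphism $i\colon T\to\PP Y$
with $\PP k\circ i=u$. Identify $\PP D(t)$ with $\dn t$, so that
$\PP c_t$ is the restriction of $u$.

Each $c_t$ lifts uniquely through $k$ to an arrow $d_t\colon D(t)\to Y$
over the restriction of $i$ to $\dn t$. By uniqueness, the $d_t$ form a
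cocone. The induced arrow $d\colon X\to Y$ satisfies $\PP d\circ u=i$.
Hence $u$ is injective.
\end{proof}

\subsection{The original axioms}

The definition in \cite{AR23} requires \ref{A2}, \ref{A3}, coproducts of
all sets of paths, and connectedness of paths. The empty coproduct is an
initial object, so such a category is pre-arboreal. Its path functor
need not be a fibration \cite{JR26}. The category can nevertheless be
completed without changing its paths or its trees.

\begin{corollary}
Let $\A$ be a pre-arboreal category, for instance an arboreal category
in the sense of \cite{AR23}. There is a fully faithful functor from $\A$
to an arboreal category that preserves and reflects quotients and
embeddings, commutes with the path functors up to isomorphism, and is an
equivalence on paths. The target is unique up to equivalence.
\end{corollary}
\begin{proof}
The functor $N$ has these properties by Theorem~\ref{thm:lab},
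Propositions~\ref{prop:ff} and \ref{prop:reflect}, and
Lemma~\ref{lem:hom}. Any other target has a path system equivalent to
$\cP(\A)$, so uniqueness follows from Corollary~\ref{cor:class}.
\end{proof}

\end{document}
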